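\documentclass[12pt,reqno]{article}
\usepackage[letterpaper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bN}{\mathbb N}
\newcommand{\wh}{\widehat}
\newcommand{\ua}{\uparrow}
\newcommand{\pv}[1]{\langle x\rangle_n^{(#1)}}

\begin{document}

\title{The roughness exponent and the Gladyshev estimator:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The roughness exponent of a continuous function is the reciprocal of the order $p$ at which its dyadic $p^{\text{th}}$ variation drops from infinity to zero. Han and Schied proved that, under a reverse Jensen condition on the Faber--Schauder coefficients, this exponent exists precisely when the Gladyshev estimates converge, and that it then equals their limit. They also proved a partial converse. Their argument rests on Burkholder's martingale inequality. We give a short, self-contained proof of both assertions that needs only the triangle inequality and Jensen's inequality. These tools suffice because the theorem is insensitive to factors that grow polynomially in the number of dyadic generations. The proof covers all roughness exponents, including the endpoints $0$ and $1$.
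\end{abstract}

\smallskip
\noindent\textbf{MSC2020 subject classifications:} 26A45, 26A30, 60G17, 62G05

\section{Introduction}

Gladyshev~\cite{Gladyshev} showed that, for a class of Gaussian processes, the suitably rescaled sums of squared dyadic increments converge almost surely. His theorem leads to a classical estimator for the Hurst parameter of fractional Brownian motion. For that process, a single parameter governs both the memory and the irregularity of the paths. In general, these are separate features, as the models of Gneiting and Schlather~\cite{GneitingSchlather} demonstrate. One may therefore ask what the Gladyshev estimator measures when it is applied to an individual trajectory for which no model is given.

Han and Schied~\cite{HanSchied} answered this question in terms of the sums
\begin{equation}\label{variation eq}
\pv{p}:=\sum_{k=0}^{2^n-1}\big|x((k+1)2^{-n})-x(k2^{-n})\big|^p,\qquad x\in C[0,1],\quad 0<p<\infty.
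\end{equation}
Such sums underlie the pathwise It\^o calculus of F\"ollmer~\cite{Foellmer} and of Cont and Perkowski~\cite{ContPerkowski}. In the terminology of~\cite{HanSchied}, and with $1/0:=\infty$, a number $R\in[0,1]$ is the \emph{roughness exponent} of $x$ if
\begin{equation}\label{roughness eq}
\lim_{n\ua\infty}\pv{p}=\begin{cases}\infty&\text{for $0<p<1/R$,}\\ 0&\text{for $1/R<p<\infty$.}\end{cases}
\end{equation}
Their main theorem identifies $R$ with the limit of the Gladyshev estimates, provided that $x$ satisfies what they call the reverse Jensen condition. It also shows that the instance $p=1/R$ of this condition is necessary for the estimates to converge to $R$.

In this note, we give a simpler proof of that theorem. The original proof writes $\pv{p}$ as a rescaled moment of a martingale. It then uses Burkholder's inequality~\cite{Burkholder} to compare the martingale with its square function, up to constants that do not depend on $n$. Our observation is that this uniformity is never needed: both the estimator and the reverse Jensen condition see only exponential rates in $n$. We can thus afford to lose a factor of order $n$, and with this loss the comparison follows from the triangle inequality. The rest of the proof uses the monotonicity of $L^p$-norms in $p$.

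Comparing dyadic approximations with their successive differences by telescoping is a standard device in the theory of Besov spaces. For descriptions of these spaces by Faber--Schauder coefficients and by the sums \eqref{variation eq}, see Ciesielski et al.~\cite{CKR} and Rosenbaum~\cite{Rosenbaum}, respectively. The practice of retaining only exponential rates is familiar from multifractal analysis; see Jaffard~\cite{Jaffard}. Closest to our setting, Das and Kim~\cite[Theorem 4.3]{DasKim} characterize the boundedness of $(\pv{p})_{n\in\bN}$ through $\ell^p$-norms of Schauder coefficients, and Das and Esser~\cite{DasEsser} obtain related wavelet criteria. Boundedness criteria concern upper limits, whereas \eqref{roughness eq} requires divergence along the entire sequence; \cite[Example 6.3]{HanSchied} shows that the distinction matters. Cont and Das~\cite{ContDas} prove the pathwise consistency of a different estimator under different hypotheses. We know of no earlier proof of the theorem of Han and Schied other than their own. None of the results just cited is used in our proof.

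In Section~\ref{result section}, we recall the reverse Jensen condition and state the theorem. In Section~\ref{slope section}, we prove it and then compare the argument with the one in~\cite{HanSchied}.

\section{The Gladyshev estimator: definition and consistency}\label{result section}

Throughout, we fix a function $x\in C[0,1]$ that is not affine. Its \emph{Faber--Schauder coefficients} are the numbers
\begin{equation}\label{theta eq}
\theta_{m,k}:=2^{m/2}\Big(2x\Big(\frac{2k+1}{2^{m+1}}\Big)-x\Big(\frac{k}{2^m}\Big)-x\Big(\frac{k+1}{2^m}\Big)\Big),\qquad m\in\bN_0,\quad 0\le k<2^m,
\end{equation}
and its \emph{Gladyshev estimates} are
\[
\wh R_n(x):=1-\frac1n\log_2s_n,\qquad\text{where}\qquad s_n:=\Big(\sum_{m=0}^{n-1}\sum_{k=0}^{2^m-1}\theta_{m,k}^2\Big)^{1/2}.
\]
If all coefficients vanished, then $x$ would be affine on the dyadic rationals and hence on $[0,1]$. So we can fix $n_0\in\bN$ with $s_{n_0}>0$, and $\wh R_n(x)$ is well defined for $n\ge n_0$. Nothing is lost by excluding affine functions, since for them $s_n=0$ and $\wh R_n(x)$ is undefined for every $n$.

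To state the hypothesis of the theorem, we put
\[
\sigma_{n,k}:=\Big(\sum_{m=0}^{n-1}2^m\theta^2_{m,\lfloor 2^{m-n+1}k\rfloor}\Big)^{1/2},\qquad n\in\bN,\quad 0\le k<2^{n-1},
\]
and we call $\varrho:\bN\to[1,\infty)$ \emph{subexponential} if $\log\varrho(n)=o(n)$.

\begin{definition}[{\cite[Definition 2.3]{HanSchied}}]\label{RJ def}
For $1\le p<\infty$, we say that $(J_p)$ holds if there is a nondecreasing subexponential function $\varrho_p$ such that, for all sufficiently large $n$,
\[
\frac{s_n^p}{\varrho_p(n)}\le\frac1{2^{n-1}}\sum_{k=0}^{2^{n-1}-1}\sigma_{n,k}^p\le\varrho_p(n)s_n^p.
\]
The \emph{reverse Jensen condition} is the requirement that $(J_p)$ hold for every $p\in[1,\infty)$.
\end{definition}

We define $(J_\infty)$ in the same way by the inequalities $s_n/\varrho_\infty(n)\le\max_k\sigma_{n,k}\le\varrho_\infty(n)s_n$. This serves only to give a meaning to part (b) of the following theorem when $R=0$.

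\begin{theorem}\label{main thm}
Let $x\in C[0,1]$ be a function that is not affine.
\begin{enumerate}[{\rm(a)}]
\item Under the reverse Jensen condition, $x$ has the roughness exponent $R$ if and only if $\wh R_n(x)\to R$.
\item If $x$ has the roughness exponent $R$, then $\wh R_n(x)\to R$ if and only if $(J_{1/R})$ holds.
\end{enumerate}
\end{theorem}

Part (a) and the ``only if'' direction of (b) together form \cite[Theorem 2.4]{HanSchied}. The ``if'' direction of (b) comes out of our proof with no extra work. Since $(J_2)$ always holds, it contains \cite[Corollary 2.5]{HanSchied}, according to which the Gladyshev estimator is consistent for every function with roughness exponent $1/2$.

\section{The dyadic slopes of a continuous function}\label{slope section}

In this section, we prove Theorem~\ref{main thm}. For $0<p\le\infty$, let $\|\cdot\|_p$ be the usual $L^p$-(quasi)norm for Lebesgue measure on $[0,1)$. By Jensen's inequality, it is nondecreasing in $p$. For $n\in\bN_0$, we collect the slopes of $x$ along the $n^{\text{th}}$ dyadic partition in the step function
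\[
f_n(t):=2^n\big(x((k+1)2^{-n})-x(k2^{-n})\big)\qquad\text{for }t\in I_{n,k}:=[k2^{-n},(k+1)2^{-n}).
\]
For $n\ge n_0$, the function $x$ is not constant on this partition, and so we may define
\[
r_n(p):=1-\frac1n\log_2\|f_n\|_p,\qquad 0<p\le\infty.
\]
Then $r_n(p)$ is nonincreasing in $p$, and
\begin{equation}\label{rate eq}
\pv{p}=2^{n(1-p)}\|f_n\|_p^p=2^{n(1-p\,r_n(p))},\qquad 0<p<\infty.
\end{equation}
The next proposition expresses the reverse Jensen condition in terms of the same quantities.

\begin{proposition}\label{key prop}
Let $1\le p\le\infty$.
\begin{enumerate}[{\rm(a)}]
\item We have $0\le\liminf_nr_n(p)\le\limsup_nr_n(p)\le1$.
\item Condition $(J_p)$ holds if and only if $\wh R_n(x)-r_n(p)\to0$.
\end{enumerate}
\end{proposition}

To prepare for its proof, we read off from \eqref{theta eq} that
\begin{equation}\label{difference eq}
f_{m+1}-f_m=\begin{cases}\phantom{-}2^{m/2}\theta_{m,k}&\text{on the left half of $I_{m,k}$,}\\ -2^{m/2}\theta_{m,k}&\text{on the right half of $I_{m,k}$.}\end{cases}
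\end{equation}
Since $I_{n-1,k}\subset I_{m,\lfloor2^{m-n+1}k\rfloor}$ for $m<n$, the function
\[
Q_n:=\Big(\sum_{m=0}^{n-1}(f_{m+1}-f_m)^2\Big)^{1/2}
\]
takes the value $\sigma_{n,k}$ on $I_{n-1,k}$. Thus the middle term in $(J_p)$ is $\|Q_n\|_p^p$ for $p<\infty$ and $\|Q_n\|_\infty$ for $p=\infty$. The following lemma takes the place of Burkholder's inequality.

\begin{lemma}\label{comparison lemma}
For $1\le p\le\infty$, the norm $\|f_n\|_p$ is nondecreasing in $n$, and
\begin{equation}\label{comparison eq}
\frac1{2n}\|Q_n\|_p\le\|f_n\|_p\le|x(1)-x(0)|+n\|Q_n\|_p,\qquad n\in\bN.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{difference eq}, the value of $f_m$ on $I_{m,k}$ is the average of $f_{m+1}$ over this interval. Hence $\|f_m\|_p\le\|f_{m+1}\|_p$ by Jensen's inequality. As $Q_n\le\sum_{m<n}|f_{m+1}-f_m|$, the triangle inequality now gives $\|Q_n\|_p\le2n\|f_n\|_p$. The other bound even holds pointwise, because $f_0=x(1)-x(0)$ and each of the $n$ terms in $f_n-f_0=\sum_{m<n}(f_{m+1}-f_m)$ has modulus at most $Q_n$.
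\end{proof}

\begin{proof}[Proof of Proposition~\ref{key prop}]
Both $\|f_n\|_p$ and $\|Q_n\|_p$ are nondecreasing in $n$ and in $p$, and both are positive for $n=n_0$ and $p=1$. So there is $c>0$ such that
\begin{equation}\label{lower eq}
\|f_n\|_p\ge c\quad\text{and}\quad\|Q_n\|_p\ge c\qquad\text{for $n\ge n_0$ and $1\le p\le\infty$.}
\end{equation}

(a): This follows by taking logarithms in $c\le\|f_n\|_p\le2^{n+1}\|x\|_\infty$.

(b): By \eqref{comparison eq} and \eqref{lower eq}, the ratio $\|f_n\|_p/\|Q_n\|_p$ lies between $1/(2n)$ and $n+|x(1)-x(0)|/c$. With $a_n:=\log_2(\|Q_n\|_p/s_n)$, we therefore have
\[
\wh R_n(x)-r_n(p)=\frac1n\log_2\frac{\|f_n\|_p}{s_n}=\frac{a_n}n+o(1).
\]
In logarithmic form, $(J_p)$ says that $|a_n|$ is eventually bounded by a nonnegative, nondecreasing sequence that is $o(n)$. This is equivalent to $a_n=o(n)$, since in that case the running maximum $\max_{n_0\le m\le n}|a_m|$ is also $o(n)$.
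\end{proof}

\begin{proof}[Proof of Theorem~\ref{main thm}]
We begin with (b). Let $x$ have the roughness exponent $R$, and put $q:=1/R$. By \eqref{roughness eq}, \eqref{rate eq}, and the monotonicity of $r_n(\cdot)$, we have for each fixed $p$ and all sufficiently large $n$,
\begin{align}
r_n(q)\le r_n(p)&<1/p\qquad\text{if $0<p<q$,}\label{below eq}\\
r_n(q)\ge r_n(p)&>1/p\qquad\text{if $q<p<\infty$.}\label{above eq}
\end{align}
Letting first $n\ua\infty$ and then $p\to q$ gives $r_n(q)\to R$. (For $R=0$, the bound $\liminf_nr_n(q)\ge0$ comes from Proposition~\ref{key prop}~(a) instead of \eqref{above eq}.) Assertion (b) is now the case $p=q$ of Proposition~\ref{key prop}~(b).

We turn to (a) and assume the reverse Jensen condition. By Proposition~\ref{key prop}~(b), it means that
\begin{equation}\label{RJ rate eq}
r_n(p)=\wh R_n(x)+o(1)\qquad\text{for every $p\in[1,\infty)$.}
\end{equation}
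Suppose first that $x$ has the roughness exponent $R$. If $R>0$, then $\wh R_n(x)\to R$ by (b). If $R=0$, then \eqref{RJ rate eq}, Proposition~\ref{key prop}~(a), and \eqref{below eq} give $0\le\liminf_n\wh R_n(x)\le\limsup_n\wh R_n(x)\le1/p$ for every $p\in[1,\infty)$, and so $\wh R_n(x)\to0$.

Suppose next that $\wh R_n(x)\to R$. Then $R\in[0,1]$ by \eqref{RJ rate eq} and Proposition~\ref{key prop}~(a). For $p\ge1$, the identity \eqref{rate eq} becomes $\pv{p}=2^{n(1-pR+o(1))}$, which yields \eqref{roughness eq} in this range. For $p<1$, let $\omega_n:=\max_k|x((k+1)2^{-n})-x(k2^{-n})|$. By \eqref{lower eq},
\[
\omega_n^{1-p}\pv{p}\ge\pv{1}=\|f_n\|_1\ge c,\qquad n\ge n_0.
\]
Since $\omega_n\to0$ by uniform continuity, we get $\pv{p}\to\infty$. Hence $x$ has the roughness exponent $R$.
\end{proof}

\begin{remark}
The objects in this proof are those of Han and Schied. When $x(0)=x(1)=0$, the functions $f_n$ and $Q_n$ are copies on $[0,1)$ of the martingale in \cite[Section 3]{HanSchied} and of its square function; Lebesgue measure is used in the same way in \cite[Section 9]{HanSchied}. The monotonicity of power means also drives their proof of the converse, and they discard polynomial factors elsewhere, in the proofs of \cite[Propositions 3.6 and 7.2]{HanSchied}.

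The main change is that Lemma~\ref{comparison lemma} replaces Burkholder's inequality. In addition, starting from the slopes removes the need for the Faber--Schauder expansion itself, for the reduction to $x(0)=x(1)=0$, and for the computation with binary digits in \cite[Lemma 3.4]{HanSchied}. The bound on the limit of the estimates in \cite[Lemma 3.5]{HanSchied} is replaced by the one-line Proposition~\ref{key prop}~(a). Finally, for $R>0$, the single limit $r_n(1/R)\to R$ yields both the converse and the ``only if'' direction of Theorem~\ref{main thm}~(a).
\end{remark}

We conclude by showing that, for $p=1$, the loss of a factor of order $n$ on the left-hand side of \eqref{comparison eq} cannot be avoided. The example is the classical double-or-nothing martingale.

\begin{example}
Fix $n\in\bN$ and let $x(t):=\min\{2^nt,1\}-t$. Then $f_m=2^m\mathbf 1_{I_{m,0}}-1$ for $m\le n$, and so $\|f_n\|_1\le2$. For each $m<n$, we have $Q_n\ge|f_{m+1}-f_m|=2^m$ on $[2^{-m-1},2^{-m})$, whence $\|Q_n\|_1\ge n/2$. In particular, the lower bound in \cite[Proposition 3.1]{HanSchied}, whose constant is independent of $x$ and $n$, must be restricted to $p>1$. Lemma~\ref{comparison lemma} holds for all $p\in[1,\infty]$, which is why the case $R=1$ needed no separate treatment above.
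\end{example}

\begin{thebibliography}{99}

\bibitem{Burkholder}
D.~L. Burkholder.
Martingale transforms.
\emph{Ann. Math. Statist.}, 37:1494--1504, 1966.

\bibitem{CKR}
Z.~Ciesielski, G.~Kerkyacharian, and B.~Roynette.
Quelques espaces fonctionnels associ\'es \`a des processus gaussiens.
\emph{Studia Math.}, 107:171--204, 1993.

\bibitem{ContDas}
R.~Cont and P.~Das.
Measuring the roughness of a signal.
arXiv:2610.05457, 2026.

\bibitem{ContPerkowski}
R.~Cont and N.~Perkowski.
Pathwise integration and change of variable formulas for continuous paths with arbitrary regularity.
\emph{Trans. Amer. Math. Soc. Ser. B}, 6:161--186, 2019.

\bibitem{DasEsser}
P.~Das and C.~Esser.
Generalized $p$-th variation and wavelets.
arXiv:2612.01560, 2026.

\bibitem{DasKim}
P.~Das and D.~Kim.
On isomorphism of the space of continuous functions with finite $p$-th variation along a partition sequence.
arXiv:2409.00652, 2024.

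\bibitem{Foellmer}
H.~F\"ollmer.
Calcul d'It\^o sans probabilit\'es.
In \emph{S\'eminaire de Probabilit\'es XV}, Lecture Notes in Math. 850, pages 143--150. Springer, 1981.

\bibitem{Gladyshev}
E.~G. Gladyshev.
A new limit theorem for stochastic processes with Gaussian increments.
\emph{Theory Probab. Appl.}, 6:52--61, 1961.

\bibitem{GneitingSchlather}
T.~Gneiting and M.~Schlather.
Stochastic models that separate fractal dimension and the Hurst effect.
\emph{SIAM Rev.}, 46:269--282, 2004.

\bibitem{HanSchied}
X.~Han and A.~Schied.
The roughness exponent and its model-free estimation.
\emph{Ann. Appl. Probab.}, 35(2):1049--1082, 2025.
Statement numbers refer to arXiv:2111.10301, version of June 21, 2024.

\bibitem{Jaffard}
S.~Jaffard.
Multifractal formalism for functions. Part I: Results valid for all functions.
\emph{SIAM J. Math. Anal.}, 28:944--970, 1997.

\bibitem{Rosenbaum}
M.~Rosenbaum.
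First order $p$-variations and Besov spaces.
\emph{Statist. Probab. Lett.}, 79:55--62, 2009.

\end{thebibliography}

\end{document}
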